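\documentclass{amsart}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the second order variational principle]{A short
proof of the second order smooth variational principle on Riemannian
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Azagra--Fry second order
variational principle on complete Riemannian manifolds, of finite or
infinite dimension, with bounded sectional curvature and positive
injectivity radius. It uses no comparison theorem and no category
argument, and it does not need their hypothesis of uniform local
convexity.
\end{abstract}

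\maketitle

\section{Introduction and main result}

In the absence of compactness, a lower semicontinuous function which is
bounded below may have no minimizer. A variational principle produces one
at the price of a small perturbation. Ekeland \cite{Ekeland} did this in
complete metric spaces with Lipschitz perturbations. Smooth perturbations
in Banach spaces were obtained by Borwein and Preiss \cite{BP}, who summed
a series, and by Deville, Godefroy and Zizler \cite{DGZ}, who used Baire's
theorem. The second method was carried over to Riemannian manifolds in
\cite{AFL, AFLR}, with control of the first derivative of the
perturbation. Azagra and Fry \cite[Theorem 1.1]{AF} controlled the Hessian
as well. They proved the following theorem under the further assumption
that $M$ is uniformly locally convex.

\begin{thm}\label{main}
Let $M$ be a complete Riemannian manifold, of finite or infinite
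dimension, with bounded sectional curvature and positive injectivity
radius. Suppose that $f:M\to(-\infty,+\infty]$ is lower semicontinuous,
bounded below and not identically $+\infty$. Given $\varepsilon>0$, one
can find $\varphi\in C^{2}(M)$ such that
\begin{enumerate}
\item $f-\varphi$ has a strong minimum on $M$;
\item $\|\varphi\|_{\infty}$, $\|d\varphi\|_{\infty}$ and
$\|d^{2}\varphi\|_{\infty}$ are all less than $\varepsilon$.
\end{enumerate}
\end{thm}

The proof in \cite{AF}, which is the only earlier one we know, has two
parts. The first bounds the Hessian of the squared distance by means of
the second variation formula, the minimizing property of Jacobi fields for
the index form, and an infinite-dimensional Rauch theorem. We replace all
three by the mean value inequality, applied to the Jacobi equation. The
second part builds bump functions at every small scale, proves that a
space of $C^{2}$ functions on $M$ is complete, and runs a category argument
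in that space. We use a single cutoff function $\theta$ and take
$$
\varphi(x)=-\delta\sum_{n=1}^{\infty}\frac{1}{n!}\,
\theta\bigl(\tfrac12 d(x,z_{n})^{2}\bigr),
$$
where each $z_{n}$ almost minimizes the function obtained by perturbing
$f$ with the preceding terms. One inequality then shows that the minimum
exists and is strong.

Both steps rest on earlier ideas. The expression of the Hessian through a
Jacobi field is classical, as are sharp bounds for it in finite
dimensions; see Karcher \cite{Karcher}. It is also a familiar device to
estimate the Jacobi equation directly after parallel translation; see for
instance \cite{Popovici}. The series is of Borwein--Preiss type. Li and Shi
\cite{LS} introduced such series of gauge functions in metric spaces, and
Kruger, Plubtieng and Seangwattana \cite{KPS} streamlined their proof. That
proof selects the centers from recursively defined nested sets and
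concludes that the minimum is strict. Loewen and Wang \cite{LW} obtained
strong minima in Banach spaces. Our shortcut is that, for a bounded gauge
and the weights $1/n!$, each tail of the series is uniformly negligible
compared with the weight before it. So the centers need no constraints,
and the set of almost minimizers, once made small, stays small. The same
stability under uniformly small perturbations underlies \cite{DGZ}.

\medskip

Our conventions are those of \cite{AF}. The manifold $M$ is modelled on a
Hilbert space and is complete for its Riemannian distance $d$. Open balls
are written $B(z,r)$. The injectivity radius $i(M)$ is the infimum over
$z\in M$ of the supremum of those $r$ for which $\exp_{z}$ maps
$B(0,r)\subset TM_{z}$ diffeomorphically onto $B(z,r)$. A minimum at
$x_{0}$ is {\em strong} if every minimizing sequence converges to $x_{0}$.
The Hessian is
$d^{2}\varphi(x)(v,w)=\langle\nabla_{v}\nabla\varphi,w\rangle$, and
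$\|\varphi\|_{\infty}$, $\|d\varphi\|_{\infty}$,
$\|d^{2}\varphi\|_{\infty}$ are the suprema of $|\varphi(x)|$,
$|d\varphi(x)(v)|$, $|d^{2}\varphi(x)(v,v)|$ over all $x\in M$ and all unit
vectors $v\in TM_{x}$.

Besides parallel translation and the symmetries of the curvature tensor
$R$, we use two textbook facts, valid in every dimension
\cite[Chapters VIII and IX]{Lang}.
\begin{enumerate}
\item[(a)] {\em The Gauss lemma.} If $w,h\in TM_{z}$ and $w$ is in the
domain of $\exp_{z}$, then
$\langle d\exp_{z}(w)(w),\,d\exp_{z}(w)(h)\rangle=\langle w,h\rangle$.
\item[(b)] {\em The Jacobi equation.} Every smooth map $\alpha(t,s)$ into
$M$ satisfies
$\frac{D}{ds}\partial_{t}\alpha=\frac{D}{dt}\partial_{s}\alpha$. If the
curves $\alpha(\cdot,s)$ are geodesics, then the field
$J=\partial_{s}\alpha(\cdot,0)$ along $\gamma=\alpha(\cdot,0)$ satisfies
$J''+R(J,\gamma')\gamma'=0$, where primes on $J$ denote covariant
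derivatives.
\end{enumerate}

The next example is not used in the proof. It shows that the curvature
hypothesis cannot simply be deleted. It is a warped product of the kind
known to violate Omori's maximum principle \cite{Omori}.

\begin{exa}
Give $\mathbb{R}^{2}$ the complete metric $dt^{2}+h(t)^{2}ds^{2}$, where
$h(t)=e^{t^{4}/4}$. Its curvature is $-h''/h\leq0$, so its injectivity
radius is infinite by the Cartan--Hadamard theorem. The Hessian of
$f=1/(1+t^{2})$ has eigenvalues
$$
f''=\frac{6t^{2}-2}{(1+t^{2})^{3}}\qquad\text{and}\qquad
\frac{h'}{h}f'=-\frac{2t^{4}}{(1+t^{2})^{2}}.
$$
The first is at most $-1/4$ for $|t|\leq1/2$, and the second is at most
$-2/25$ for $|t|\geq1/2$. Hence $f-\varphi$ has no local minimum when
$\|d^{2}\varphi\|_{\infty}<2/25$.
\end{exa}

\section{A gauge with bounded second derivatives}

This section contains all of the geometry. Its aim is to provide $M$ with
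a smooth gauge, in the following bounded version of the notion used in
\cite{LS}.

\begin{defn}\label{gauge}
A {\em bounded gauge} on a metric space $X$ is a family of continuous
functions $\rho_{z}:X\to[0,1]$, $z\in X$, such that
\begin{enumerate}
\item[(i)] $\rho_{z}(z)=0$ for all $z$;
\item[(ii)] for each $\eta>0$ there is $\kappa>0$ such that, for all $x$
and $z$, $\rho_{z}(x)<\kappa$ implies $d(x,z)<\eta$.
\end{enumerate}
\end{defn}

Let $M$ be as in Theorem \ref{main}, with sectional curvature
$|K|\leq K_{0}$. Fix $r$ with
$$
0<r<i(M)\qquad\text{and}\qquad K_{0}r^{2}\leq\tfrac12 .
$$

\begin{prop}\label{hessian}
For each $z\in M$, the function $u=\frac12 d(\cdot,z)^{2}$ is $C^{\infty}$
on $B(z,r)$, and on this ball $\|du\|\leq r$ and $\|d^{2}u\|\leq2$.
\end{prop}

\begin{proof}
We first recall the usual consequences of the Gauss lemma. Take $r'>r$
such that $\exp_{z}:B(0,r')\to B(z,r')$ is a diffeomorphism, and define $u$
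for the moment by $u(\exp_{z}w)=\frac12\|w\|^{2}$. This function is smooth,
and (a) says that
\begin{equation}\label{gradient}
\nabla u(\exp_{z}w)=d\exp_{z}(w)(w)=\frac{d}{dt}\Big|_{t=1}\exp_{z}(tw),
\end{equation}
a vector of norm $\|w\|$. Thus $\sqrt{2u}$ has a unit gradient away from
$z$. A path from $z$ to $\exp_{z}w$ of length less than $r'$ stays in
$B(z,r')$, and so has length at least $\|w\|$. The radial geodesic has
exactly this length. Therefore $u=\frac12d(\cdot,z)^{2}$, and
$\|du\|\leq r$ on $B(z,r)$.

Now let $x\in B(z,r)$ and $v\in TM_{x}$. Choose a smooth curve $\sigma$ in
$B(z,r)$ with $\sigma(0)=x$ and $\sigma'(0)=v$, and put
$$
\alpha(t,s)=\exp_{z}\bigl(t\exp_{z}^{-1}\sigma(s)\bigr),
\qquad 0\leq t\leq1 .
$$
With $\gamma$ and $J$ as in (b), we have $\|\gamma'\|<r$, $J(0)=0$ and
$J(1)=v$. By \eqref{gradient},
$\nabla u(\sigma(s))=\partial_{t}\alpha(1,s)$, and differentiating at $s=0$
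gives
$$
\nabla_{v}\nabla u=J'(1).
$$
The operator $Y\mapsto R(Y,\gamma')\gamma'$ is self-adjoint, and
$|\langle R(Y,\gamma')\gamma',Y\rangle|\leq K_{0}r^{2}\|Y\|^{2}$. Its norm
is therefore at most $\frac12$, so $\|J''\|\leq\frac12\|J\|$ by (b).

Use parallel translation along $\gamma$ to regard $J$ as a curve in the
Hilbert space $TM_{x}$. Norms are preserved, and $J'$, $J''$ become
ordinary derivatives. Let $m=\max_{[0,1]}\|J'\|$. Since $J(0)=0$, we have
$\|J\|\leq m$, hence $\|J''\|\leq m/2$. So any two values of $J'$ differ by
at most $m/2$. Their average is $\int_{0}^{1}J'=v$, and consequently
$$
m\leq\|v\|+m/2 .
$$
Thus $\|\nabla_{v}\nabla u\|=\|J'(1)\|\leq m\leq2\|v\|$.
\end{proof}

\begin{cor}\label{smooth gauge}
There are a bounded gauge $(\rho_{z})$ on $M$ and a constant $C\geq1$ such
that every $\rho_{z}$ is $C^{\infty}$, with
$\|d\rho_{z}\|_{\infty}\leq C$ and $\|d^{2}\rho_{z}\|_{\infty}\leq C$.
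\end{cor}

\begin{proof}
Fix a nondecreasing $C^{\infty}$ function $\theta:\mathbb{R}\to[0,1]$ with
$\theta(0)=0$, $\theta(t)>0$ for $t>0$, and $\theta(t)=1$ for
$t\geq r^{2}/8$. The functions
$\rho_{z}=\theta\bigl(\frac12d(\cdot,z)^{2}\bigr)$ satisfy Definition
\ref{gauge}, with $\kappa=\theta(\eta^{2}/2)$. Outside $B(z,r/2)$ the
function $\rho_{z}$ is constant. On $B(z,r)$ it is smooth, with
$$
d\rho_{z}=\theta'(u)\,du,\qquad
d^{2}\rho_{z}=\theta''(u)\,du\otimes du+\theta'(u)\,d^{2}u .
$$
By Proposition \ref{hessian} we may take
$C=1+(r+2)\|\theta'\|_{\infty}+r^{2}\|\theta''\|_{\infty}$.
\end{proof}

\section{The end of the proof}

It remains to choose the centers $z_{n}$ and to differentiate the series.
The first task involves only the metric.

\begin{lem}\label{series}
Let $(\rho_{z})$ be a bounded gauge on a complete metric space $X$. Let
$f:X\to(-\infty,+\infty]$ be lower semicontinuous with finite infimum, let
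$\delta>0$, and put $a_{n}=\delta/n!$. Then there are points $z_{n}\in X$
such that $F=f+\sum_{n\geq1}a_{n}\rho_{z_{n}}$ has a strong minimum.
\end{lem}

\begin{proof}
For $n=1,2,\dots$ in turn, put $f_{n}=f+\sum_{k<n}a_{k}\rho_{z_{k}}$ and
pick any $z_{n}$ with
$$
f_{n}(z_{n})\leq\inf f_{n}+a_{n}/n .
$$
The series converges uniformly, so $F$ is lower semicontinuous with finite
infimum. Since $\rho_{z_{n}}(z_{n})=0$ and
$\sum_{k>n}a_{k}\leq a_{n}\sum_{j\geq1}(n+1)^{-j}=a_{n}/n$, we have
$$
\inf F\leq F(z_{n})\leq f_{n}(z_{n})+a_{n}/n\leq\inf f_{n}+2a_{n}/n .
$$
Hence every point $x$ of the set $S_{n}=\{F\leq\inf F+a_{n}/n\}$ satisfies
$$
\inf f_{n}+a_{n}\rho_{z_{n}}(x)\leq F(x)\leq\inf f_{n}+3a_{n}/n,
$$
and so $\rho_{z_{n}}(x)\leq3/n$. By (ii) of Definition \ref{gauge},
$\operatorname{diam}S_{n}\to0$. The sets $S_{n}$ are nonempty, closed and
decreasing, so by completeness they have a common point $x_{0}$, and
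$F(x_{0})=\inf F$. A minimizing sequence eventually lies in each $S_{n}$,
and therefore converges to $x_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(\rho_{z})$ and $C$ from Corollary \ref{smooth gauge}, apply Lemma
\ref{series} with $\delta=\varepsilon/(2C)$, and set
$\varphi=-\sum_{n\geq1}a_{n}\rho_{z_{n}}$. Then $f-\varphi$ has a strong
minimum.

To differentiate the series, work in a chart around an arbitrary point of
$M$. There the Hessian of a $C^{2}$ function $h$ is given by
\begin{equation}\label{chart}
d^{2}h(x)(v,w)=h''(x)(v,w)-h'(x)\bigl(\Gamma_{x}(v,w)\bigr),
\end{equation}
where $h'$, $h''$ are the Fr\'echet derivatives and $\Gamma_{x}$ is the
bilinear Christoffel map. By continuity, we may shrink the chart to a ball
on which $\Gamma$ is bounded and the Riemannian norms are uniformly
equivalent to the norm of the model space. By Corollary
\ref{smooth gauge} and \eqref{chart}, $\rho_{z}'$ and $\rho_{z}''$ are then
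bounded on this ball, uniformly in $z$. So the series defining $\varphi$
and its first two derived series converge uniformly there. It follows that
$\varphi$ is $C^{2}$ and, by \eqref{chart} again, that $d\varphi$ and
$d^{2}\varphi$ can be computed term by term. We conclude that
\[
\max\{\|\varphi\|_{\infty},\|d\varphi\|_{\infty},
\|d^{2}\varphi\|_{\infty}\}
\leq C\sum_{n\geq1}a_{n}=(e-1)C\delta<\varepsilon .\qedhere
\]
\end{proof}

\end{document}
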